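\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EG}[THM]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spanning subgraphs by differentiation]
{Weighted enumeration of spanning subgraphs by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wagner's generalization of the Heilmann-Lieb Theorem gives sectors, disks, and
exteriors of disks in which a generating function for degree-weighted spanning
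subgraphs has no zeros. We give a short, direct proof of the whole theorem.
Each value of the generating function is an iterated directional derivative of
a product over the edges, and Laguerre's centre-of-gravity argument shows that
none of the differentiations creates a zero. No coincidence, composition, or
contraction theorem is used.
\end{abstract}

\maketitle

\section{Introduction.}

Give each vertex $v$ of a finite graph a variable $x_v$, and give each matching
the product of the variables at the vertices it covers. Heilmann and Lieb
\cite{HL} proved that the sum of these monomials is nonzero whenever every
$x_v$ has positive real part. Wagner (Theorem 3.2 of \cite{Wa}) extended this
from matchings to spanning subgraphs weighted according to their vertex
degrees. His theorem derives a zero-free region for the whole sum from the
zeros of one univariate polynomial at each vertex.

Our aim is a simpler proof of that theorem. The proof in \cite{Wa} quotes the
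Grace-Szeg\H{o}-Walsh Coincidence Theorem, deduces three versions of the
Schur-Szeg\H{o} composition theorem by polarization, and applies them in an
induction in which the region changes from one vertex to the next. Bencs,
Csikv\'ari and Regts \cite{BCR} take the same route for hypergraphs. Borcea and
Br\"and\'en \cite{BB} obtain Wagner's results from their classification of
stability-preserving operators, which also rests on the Coincidence Theorem.
The related method of Ruelle \cite{Ru}, developed further in \cite{GLLZ},
combines the Coincidence Theorem with Asano contraction. The proof below
consists of one identity and one lemma about the mean of the roots of a
polynomial. The same lemma serves for all three kinds of region, and the
region stays fixed throughout. Beyond the Fundamental Theorem of Algebra we
quote only Hurwitz's Theorem, once, for a degenerate case.

The lemma is not new. It is Laguerre's theorem on polar derivatives, phrased
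with a Hermitian form as in H\"ormander \cite{Ho}, and its proof is the
classical centre-of-gravity argument (see Part V, Chapter 2 of \cite{PS}).
Iterating Laguerre's theorem is the traditional way to prove Grace's theorem
(Sections 13 and 15 of \cite{Ma}). The closest modern precedents are Section
11.9 of Fisk \cite{Fi}, where the Schur-Szeg\H{o} map is studied through
polynomials in the ordinary and polar derivatives, and Leake \cite{Le}, who
homogenizes each variable to remove degree conditions and proves a multivariate
Grace theorem from Laguerre's. Our contribution is the observation that
Wagner's theorem needs none of this intermediate theory: his polynomial is
itself an iterated directional derivative, to which the lemma applies as it
stands.

We finish this section with notation. Section 2 contains the lemma, and
Section 3 the identity and the theorem. Section 4, which is not needed for the
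proof, gives three examples.

\medskip

Throughout, $G=(V,E)$ is a finite graph in which loops and parallel edges are
allowed. For $H\subseteq E$, the degree of $v$ in $(V,H)$ is $\deg(H,v)$, with
loops counted twice, and $d_v=\deg(E,v)$. Each edge $e$ has a \emph{weight}
$\lambda_e\in\CC$, and each vertex $v$ has \emph{activities}
$u^{(v)}_0,\ldots,u^{(v)}_{d_v}\in\CC$. Writing
$\lambda^H=\prod_{e\in H}\lambda_e$, the polynomial to be studied is
\begin{equation}\label{Z}
Z(\x)=\sum_{H\subseteq E}\lambda^H\prod_{v\in V}
u^{(v)}_{\deg(H,v)}\,x_v^{\deg(H,v)}.
\end{equation}
We compare it with a product having two variables $a_v,b_v$ at each vertex:
\begin{equation}\label{Omega}
\Omega=\prod_{e=vw\in E}(a_va_w+\lambda_e b_vb_w)
=\sum_{H\subseteq E}\lambda^H\prod_{v\in V}
a_v^{d_v-\deg(H,v)}\,b_v^{\deg(H,v)}.
\end{equation}
Here $v$ and $w$ are the ends of $e$, and are equal if $e$ is a loop. The plan
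is to differentiate $\Omega$ until only a constant is left, choosing the
directions so that this constant is a multiple of $Z(\x)$.

\section{Complex polynomials.}

Following \cite{Wa}, a polynomial is called \emph{$\cA$-nonvanishing}, for a
set $\cA\subseteq\CC$, if it is identically zero or has no zero with all
coordinates in $\cA$. The sets that occur are
\begin{gather*}
\cS[\theta]=\{z\neq0:\ |\arg z|<\theta\},\\
\kappa\cD=\{z:\ |z|<\kappa\},\qquad \kappa\cE=\{z:\ |z|>\kappa\},
\end{gather*}
with arguments taken in $(-\pi,\pi]$. We use Hurwitz's Theorem in the following
form (see Theorem 1.5 of \cite{BB}). If a sequence of polynomials of bounded
degree converges coefficientwise, and none of them has a zero in a connected
open set $W\subseteq\CC^n$, then the limit is identically zero or has no zero
in $W$.

Fix a Hermitian form on $\CC^2$, that is, a function
\[
h(a,b)=A|a|^2+\operatorname{Re}(B\bar ab)+C|b|^2
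\]
with $A,C$ real and $B$ complex, and put
\[
\cU=\{p\in\CC^2:\ h(p)>0\}.
\]
Call a polynomial in the pairs $(a_v,b_v)$, $v\in V$, \emph{multihomogeneous}
if it is homogeneous in each pair separately. For $p=(s,t)\in\CC^2$, the
directional derivative
\[
\partial_{v,p}=s\frac{\partial}{\partial a_v}+t\frac{\partial}{\partial b_v}
\]
preserves multihomogeneity and lowers the degree in $(a_v,b_v)$ by one.

\begin{LMA}[Laguerre]\label{Lag}
Let $F$ be multihomogeneous, of degree $d\geq1$ in $(a_v,b_v)$, and let
$p\in\cU$. If $F$ has no zero in $\cU^V$, then neither has $\partial_{v,p}F$.
\end{LMA}

\begin{proof}
Fix the other pairs at points of $\cU$, and let $q\in\cU$. By homogeneity and
Taylor's formula,
\[
F(p+\tau q)=F(q)\,\tau^d+(\partial_{v,p}F)(q)\,\tau^{d-1}+\cdots.
\]
Since $F(q)\neq0$, this polynomial in $\tau$ has $d$ roots, and their mean is
$m=-(\partial_{v,p}F)(q)/(dF(q))$. The function $\varphi(\tau)=h(p+\tau q)$ is
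convex, being $h(q)|\tau|^2$ plus a real affine function. At each root we have
$p+\tau q\notin\cU$, that is, $\varphi(\tau)\leq0$. Hence
$\varphi(m)\leq0<h(p)=\varphi(0)$, and so $m\neq0$.
\end{proof}

\section{The main result.}

Each hypothesis on the edge weights has its own Hermitian form. Below,
$\lambda_{\max}$ and $\lambda_{\min}$ denote positive real numbers.

\begin{PROP}\label{base}
The product $\Omega$ has no zero in $\cU^V$ in each of these cases:\\
\textup{(a)} all $\lambda_e\geq0$, and $h=\operatorname{Re}(\bar ab)$;\\
\textup{(b)} all $|\lambda_e|\leq\lambda_{\max}$, and
$h=|a|^2-\lambda_{\max}|b|^2$;\\
\textup{(c)} all $|\lambda_e|\geq\lambda_{\min}$, and
$h=\lambda_{\min}|b|^2-|a|^2$.
\end{PROP}

\begin{proof}
Consider the factor $a_va_w+\lambda_eb_vb_w$. In case (a) it equals
$a_vb_w(a_w/b_w+\lambda_eb_v/a_v)$, where $a_vb_w\neq0$ and both quotients have
positive real part. In case (b) its first term has strictly larger modulus
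than its second, and in case (c) strictly smaller.
\end{proof}

The \emph{key polynomial} of a vertex $v$ is
\begin{equation}\label{key}
K_v(z)=\sum_{j=0}^{d_v}\binom{d_v}{j}u^{(v)}_jz^j.
\end{equation}

\begin{THM}[Wagner]\label{main}
Let $0\leq\alpha<\pi/2$ and $\kappa>0$.\\
\textup{(a)} If all $\lambda_e\geq0$ and all keys are
$\cS[\pi-\alpha]$-nonvanishing, then $Z$ is
$\cS[\pi/2-\alpha]$-nonvanishing.\\
\textup{(b)} If all $|\lambda_e|\leq\lambda_{\max}$ and all keys are
$\kappa\cD$-nonvanishing, then $Z$ is
$(\kappa/\lambda_{\max}^{1/2})\cD$-nonvanishing.\\
\textup{(c)} If all $|\lambda_e|\geq\lambda_{\min}$ and each key $K_v$ is
$\kappa\cE$-nonvanishing and of degree $d_v$, then $Z$ is
$(\kappa/\lambda_{\min}^{1/2})\cE$-nonvanishing.
\end{THM}

\begin{proof}
If some key is identically zero then so is $Z$. Otherwise, write
\begin{equation}\label{factor}
K_v(z)=c_v\prod_{i=1}^{d_v}(s_{vi}+t_{vi}z),
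\end{equation}
taking $(s_{vi},t_{vi})=(-r,1)$ for each root $r$ of $K_v$, with multiplicity,
and $(s_{vi},t_{vi})=(1,0)$ for the remaining $d_v-\deg K_v$ factors. Given
$\x\in\CC^V$, put $p_{vi}=(s_{vi},t_{vi}x_v)$. Comparing \eqref{key} with
\eqref{factor} gives
\[
\frac{c_v}{d_v!}\prod_{i=1}^{d_v}\partial_{v,p_{vi}}
=\sum_{j=0}^{d_v}\frac{u^{(v)}_jx_v^j}{(d_v-j)!\,j!}
\Bigl(\frac{\partial}{\partial a_v}\Bigr)^{d_v-j}
\Bigl(\frac{\partial}{\partial b_v}\Bigr)^{j}.
\]
This operator sends $a_v^{d_v-k}b_v^k$ to $u^{(v)}_kx_v^k$, since only the term
$j=k$ survives. Applying it at every vertex turns \eqref{Omega} into \eqref{Z}:
\begin{equation}\label{id}
Z(\x)=\Bigl(\prod_{v\in V}\frac{c_v}{d_v!}
\prod_{i=1}^{d_v}\partial_{v,p_{vi}}\Bigr)\,\Omega.
\end{equation}
This holds for any factorization of the shape \eqref{factor}. Take $h$ from
the corresponding part of Proposition \ref{base}, and apply Lemma \ref{Lag} to
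the derivatives in \eqref{id} one after another. As each $c_v\neq0$, we find
that
\begin{equation}\label{crit}
Z(\x)\neq0\quad\text{whenever } h(p_{vi})>0 \text{ for all } v \text{ and } i.
\end{equation}
It remains to check these inequalities when every $x_v$ is in the stated region.

In (b) each root has $|r|\geq\kappa$, so
$h(-r,x_v)=|r|^2-\lambda_{\max}|x_v|^2>0$. Also $h(1,0)=1$.

In (c) each root has $|r|\leq\kappa$, so
$h(-r,x_v)=\lambda_{\min}|x_v|^2-|r|^2>0$. The pair $(1,0)$ does not occur.

In (a) each pair $(s,t)=(s_{vi},t_{vi})$ has $t\geq0$, and either $s=0$ or
$|\arg s|\leq\alpha$. To allow for $st=0$, replace every pair in
\eqref{factor} by $(s+\eps,t+\eps)$ with $\eps>0$, and let $Z_\eps$ be the
polynomial \eqref{Z} belonging to the new keys. Now $s+\eps\neq0$ and
$|\arg(s+\eps)|\leq\alpha$, so for $x_v\in\cS[\pi/2-\alpha]$,
\[
h\bigl(s+\eps,(t+\eps)x_v\bigr)
=(t+\eps)\operatorname{Re}\bigl(\overline{(s+\eps)}\,x_v\bigr)>0.
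\]
By \eqref{crit}, $Z_\eps$ has no zero in $\cS[\pi/2-\alpha]^V$. Since
$Z_\eps\to Z$ coefficientwise as $\eps\to0$, Hurwitz's Theorem completes the
proof.
\end{proof}

Setting every $x_v$ equal to the principal square root of $y$ weights each
subgraph $H$ by $y^{\#H}$, and gives the univariate statement.

\begin{CORO}\label{uni}
In cases \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem \ref{main}, the
polynomial $Z(y^{1/2}\one)$ is $\cA$-nonvanishing for $\cA=\cS[\pi-2\alpha]$,
$(\kappa^2/\lambda_{\max})\cD$, $(\kappa^2/\lambda_{\min})\cE$, respectively.
\end{CORO}

\section{Applications.}

\begin{EG}[Heilmann-Lieb \cite{HL}]
The activities $(1,1,0,\ldots,0)$ select matchings, and the keys are $1+d_vz$.
For a graph without isolated vertices, \eqref{id} expresses the matching
polynomial as
\[
\Bigl(\prod_{v\in V}\frac{1}{d_v!}
\Bigl(\frac{\partial}{\partial a_v}+d_vx_v\frac{\partial}{\partial b_v}\Bigr)
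\Bigl(\frac{\partial}{\partial a_v}\Bigr)^{d_v-1}\Bigr)\,\Omega.
\]
The Heilmann-Lieb Theorem is the case $\alpha=0$ of Theorem \ref{main}(a) for
these keys.
\end{EG}

\begin{EG}[Schur-Szeg\H{o}]
Suppose that neither
\[
P(z)=\prod_{i=1}^d(1+\theta_iz)=\sum_{j=0}^d\gamma_jz^j
\qquad\text{nor}\qquad
K(z)=\sum_{j=0}^d\binom dj u_jz^j
\]
has a zero in the open unit disk. Let $G$ be a star with $d$ edges of weight
one, with key $K$ at the centre and keys $1+\theta_iz$ at the leaves. Then
$Z(y^{1/2}\one)=\sum_ju_j\gamma_jy^j$ has constant term $u_0\neq0$, so by
Corollary \ref{uni} it has no zero in the open unit disk. Thus the composition
theorem for disks, an ingredient of the proof in \cite{Wa}, is the special case
of Theorem \ref{main} in which $G$ is a star.
\end{EG}

\begin{EG}[Bencs-Csikv\'ari-Regts \cite{BCR}]
Other Hermitian forms give other regions. Let $G$ have no isolated vertices,
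take the activities $(0,1,\ldots,1)$, and put $\lambda_e=y$ for every edge.
Then $Z(\one)$ is the sum of $y^{\#H}$ over the edge covers $H$ of $G$. The keys
are $(1+z)^{d_v}-1$, so the directions in \eqref{id} are $(1-\omega,1)$ with
$|\omega|=1$. For any $\rho>1$ they lie in the set $\cU$ defined by
$h=\rho^2|b|^2-|a-b|^2$. If $Z(\one)=0$, then by Lemma \ref{Lag} some factor of
$\Omega$ has a zero in $\cU^V$, and so $y=-\xi\eta$ with $|\xi-1|<\rho$ and
$|\eta-1|<\rho$. Letting $\rho\to1$, every zero of the edge cover polynomial
lies in
\[
\{-\xi\eta:\ |\xi-1|\leq1,\ |\eta-1|\leq1\}.
\]
This is the cardioid region obtained in \cite{BCR} by a separate argument using
Asano contraction.
\end{EG}

\end{document}
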